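# Geometric families of $n$-dimensional Galois representations with large images and few ramified primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge 3$ we give a non-selfdual geometric compatible family of Galois representations which ramifies only at $2$ and has large residual image for almost every prime. For $n\ge4$ we give a second family, unramified outside $2,3,7,11$. It has at most one further exceptional prime, and none unless $6\mid n$. We obtain linear and unitary groups of every rank over $\mathbb F_\ell$ as Galois groups over $\mathbb Q$, unramified outside $2\ell$ for almost every $\ell$, and unramified outside $462\ell$ for every $\ell\nmid462$.

## 1 Introduction

Dieulefait and Vila [D-V2] proved a large image theorem for non-selfdual four-dimensional geometric families. They applied it to an example of Scholten and obtained extensions of $\mathbb Q$, unramified outside $6\ell$, with linear and unitary Galois groups. Their hypotheses are checked by computing Frobenius polynomials, and the exceptional primes of the example are confined only to a set of positive density.

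In this article we treat all dimensions at once, without computing any Frobenius polynomial. We write $\mathrm{PSL}^+=\mathrm{PSL}$ and $\mathrm{PSL}^-=\mathrm{PSU}$, and similarly $\mathrm{PGL}^\pm$. Ramification always refers to finite primes, and "almost every" means all but finitely many.

**Theorem A.** *Let $n\ge3$. For almost every prime $\ell$ there is a Galois extension of $\mathbb Q$, unramified outside $2\ell$, whose group $G$ satisfies*
$$\mathrm{PSL}^\varepsilon(n,\ell)\subseteq G\subseteq\mathrm{PGL}^\varepsilon(n,\ell),\qquad \varepsilon=\left(\tfrac{-1}{\ell}\right).$$
*If $n$ is odd, then $G=\mathrm{PSL}^\varepsilon(n,\ell)$.*

**Theorem B.** *Let $n\ge4$, let $\ell$ be any prime not dividing $462=2\cdot3\cdot7\cdot11$, and put $\varepsilon=\left(\frac{-7}{\ell}\right)$. There is a Galois extension of $\mathbb Q$, unramified outside $462\ell$, whose group is:*

1. *$\mathrm{PSL}^\varepsilon(n,\ell)$, if $n$ is odd or $v_2(n)>v_2(\ell-\varepsilon)$;*
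2. *the subgroup of $\mathrm{PGL}^\varepsilon(n,\ell)$ containing $\mathrm{PSL}^\varepsilon(n,\ell)$ with index $2$, otherwise.*

The extensions are cut out by explicit fibres of hypergeometric sheaves. Only finitely many fibres have the prescribed ramification, so Hilbert's irreducibility theorem is not available. For Theorem A we read the Zariski closure of the $2$-adic image from a congruence modulo $(1+i)^3$. For Theorem B we prove that inertia at $2$ acts irreducibly in every dimension.

The results have two limitations. The exceptional set in Theorem A is not made explicit. Moreover, for a given $\ell$, each family yields only one of the two types, linear or unitary.

A three-dimensional non-selfdual family ramified only at $2$ was found by van Geemen and Top [G-T], and its images were studied in [D-V1]. General large image criteria for monodromy of type $A$ are due to Hui and Larsen [H-L]. The deduction in section 5.2 is of this known kind; the new point in Theorem A is the family to which it applies.

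Many linear and unitary groups have been realized over $\mathbb Q$ under conditions relating the rank and the field (see [M-M], [V], and recently [N]). Sieve methods bound the number of ramified primes in specializations [BS-S], but do not prescribe them. Forcing large image by local conditions is a familiar idea (see [K-L-S], [A-D]), with auxiliary primes that depend on the dimension. We know of no earlier result in which the ramified primes are prescribed independently of the dimension and the image is determined uniformly in $\ell$.

## 2 Geometric representations

Let $A=(a_1,\dots,a_n)$ be a multiset of $M$-th roots of unity, disjoint from $-A$, and let $K=\mathbb Q(\mu_M)$. Let $\lambda\mid\ell$ be a prime of $K$, and let $\mathcal L_a$ be the $\lambda$-adic Kummer sheaf on $\mathbb G_m$ with monodromy $a$ at $0$.

The multiplicative convolution of the sheaves $\mathcal L_{a_j}(x)\otimes\mathcal L_{-1}(1-x)$ is a sheaf $\mathcal H(A)$ on $T=\mathbb P^1-\{0,1,\infty\}$. Its stalks are
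$$\mathcal H(A)_t=H_c^{n-1}\Big(X_t,\ \bigotimes_j\mathcal L_{a_j}(x_j)\otimes\mathcal L_{-1}(1-x_j)\Big),\qquad X_t=\{x_1\cdots x_n=t,\ x_j\ne1\}.$$
We use the following results of Katz ([K1, §8.4], [K2]).

* The cohomology vanishes in all other degrees. The sheaf $\mathcal H(A)$ is lisse of rank $n$ on $T$ over $\mathcal O_K[1/2M\ell]$, and pure of weight $n-1$.
* Let $g_0,g_1,g_\infty$ be the local monodromies, with product $1$. The eigenvalues of $g_0$ are $A$, those of $g_\infty^{-1}$ are $-A$, and $g_1-1$ has rank one.

Since $\det g_1=(-1)^n$, the element $g_1$ is a transvection for $n$ even and a reflection for $n$ odd. By the trace formula, the stalks at a point of $T(K)$ form a compatible family as $\lambda$ varies.

We also use Levelt's theorem ([B-H, §3]; the proof works over any algebraically closed field). Suppose $g_0g_1g_\infty=1$, $\operatorname{rank}(g_1-1)\le1$, and $g_0$, $g_\infty^{-1}$ have no common eigenvalue. Then the triple is irreducible, it is determined up to conjugacy by these eigenvalues, and $g_0$ has one Jordan block for each eigenvalue. For odd $\ell$ this applies to the reduction of $\mathcal H(A)$ modulo $\lambda$.

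**The first family.** For $n\ge3$ take
$$K=\mathbb Q(i),\qquad A=(1,\dots,1,i),\qquad t=i.$$
Call the resulting representations $\rho_\lambda$. Both $t$ and $1-t$ are units outside $2$, so $\rho_\lambda$ is unramified outside $2\ell$.

**The second family.** For $n\ge4$ let $\zeta$ have order $7$, and take
$$K=\mathbb Q(\zeta),\qquad A=(\zeta,\zeta^2,\zeta^4,1,\dots,1),\qquad t=\alpha/\bar\alpha,\quad \alpha=\tfrac{-5+3\sqrt{-7}}2.$$
Call the resulting representations $\sigma_\lambda$. We have $\alpha\bar\alpha=22$ and $1-t=-3\sqrt{-7}/\bar\alpha$, so $\sigma_\lambda$ is unramified outside $462\ell$. Moreover, $t$ has valuation $1$ at a place above $2$ and at a place above $11$, and $1-t$ has valuation $1$ above $3$.

For $n>6$ we denote by $\sigma'_\lambda$ the variant in which each of $\zeta,\zeta^2,\zeta^4$ occurs twice in $A$. A bar denotes the residual representation.

## 3 Finite subgroups of $\mathrm{GL}(n)$

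Let $k=\overline{\mathbb F}_\ell$ with $\ell\ge5$, let $n\ge3$, and let $\Gamma\subset\mathrm{GL}(n,k)$ be finite. We call $\Gamma$ *large* if its projective image contains a conjugate of some $\mathrm{PSL}^\pm(n,\ell^f)$. "Primitive" includes "irreducible".

**Proposition 3.1.** *There is a finite set $\mathcal X$ of nontrivial characters of the diagonal torus of $\mathrm{PGL}_n$, depending only on $n$, with the following property. If $\Gamma$ is primitive and not large, then the eigenvalues of each element of $\Gamma$ are killed by some member of $\mathcal X$.*

*Proof.* By [L-P, Theorem 0.5] there is a representation $W$ of $\mathrm{PGL}_n$ over $\mathbb Z$ such that every finite subgroup which is not large stabilizes a subspace of $W\otimes k$ that is not $\mathrm{PGL}_n$-stable. Let $H$ be the stabilizer of such a subspace for $\Gamma$.

The group $H^\circ$ is reductive because $\Gamma$ is irreducible. If it contained a maximal torus, it would be a proper block diagonal subgroup, and $\Gamma$ would permute the blocks. So $H$ contains no maximal torus.

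The semisimple part of $\gamma\in\Gamma$ therefore fixes a line in some $\bigwedge^jW\otimes k$ which a maximal torus through it does not fix. Hence two distinct weights of $\bigwedge^jW$ agree on it. ∎

**Proposition 3.2.** *Let $\Gamma$ be primitive, and suppose that it preserves no nondegenerate bilinear form up to scalars. If $\Gamma$ contains a transvection, or if $n\ge7$ and $\Gamma$ contains a reflection, then $\Gamma$ is large.*

*Proof.* Let $\Delta$ be the normal closure of the given element $g$. By primitivity $\Delta$ acts isotypically, and since $g-1$ has rank one, it acts irreducibly. It has no invariant bilinear form, as $\Gamma$ would preserve that form up to scalars.

A finite irreducible group generated by transvections is conjugate to $\mathrm{SL}$, $\mathrm{SU}$ or $\mathrm{Sp}$ over a finite field ([Z-S1]). This settles the first case.

In the second case $\Delta$ is primitive. Otherwise it would be an irreducible monomial reflection group, with quotient $S_n$. Its diagonal subgroup would then be a nonscalar characteristic abelian subgroup, contradicting the primitivity of $\Gamma$. Finally, for $n\ge7$ a finite primitive reflection group is either orthogonal or large ([W], [Z-S2]). ∎

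## 4 The action of inertia

**Lemma 4.1.** *Let $\ell\nmid462$. The images of $\bar\sigma_\lambda$ and $\bar\sigma'_\lambda$ contain conjugates of the reductions of the corresponding $g_0$ and $g_1$.*

*Proof.* By Abhyankar's lemma the sheaf is tame along the boundary of $T$. The section $t$ meets the divisor $0$ transversally at a place above $11$, and the divisor $1$ transversally at a place above $3$. So inertia at these places maps onto the local monodromy groups. ∎

We turn to the prime $2$. Let $L$ be the completion of the maximal unramified extension of $\mathbb Q_2$, with $v(2)=1$. Let $I$ be its absolute Galois group, $P$ the wild inertia subgroup, and $L^{\rm tame}$ the fixed field of $P$. The value group of $L^{\rm tame}$ consists of the rationals with odd denominator. Write $n=qm$, with $q$ a power of $2$ and $m$ odd.

**Theorem 4.2.** *Suppose that the elements of $A$ have odd order, that $\ell$ is odd, and that $t\in L$ has valuation $1$. Put $V=\mathcal H(A)_t\otimes\overline{\mathbb Q}_\ell$.*

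1. *$V|_P$ is the sum of $m$ pairwise non-isomorphic irreducible representations, whose classes are permuted transitively by $I$.*
2. *If $n=4$ or $6$, no character $\chi$ of $I$ of order $2$ satisfies $(V\otimes\chi)|_P\cong V|_P$.*

The group $P$ acts through a finite $2$-group, so both statements remain true modulo $\lambda$. In particular, the residual representation of $I$ is irreducible.

The first step of the proof uses the principle, going back to Deligne, that wild ramification is seen modulo $\ell$ (see [Vi]). The polynomial $M_s$ below is modelled on the monodromy polynomials of Lehr and Matignon [L-M].

### 4.1 Reduction to a curve

We claim that $V|_P$ does not depend on $A$. Up to sign, $V$ is an isotypic part of the alternating sum of the cohomology groups of an abelian cover of $X_t$. The trace on this sum of an element of $P$ times a deck transformation is an integer independent of $\ell\neq2$ ([Vi], [Zh]). So the character of $V|_P$ is independent of $\lambda$.

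Multiplying the $a_j$ by roots of unity of $p$-power order, for an odd prime $p$, does not change the coefficient sheaf modulo a prime above $p$. By Brauer theory it does not change the character of $P$. This proves the claim.

Define a sheaf $\mathcal C$ on the $s$-line as follows. If $q=1$, put $\mathcal C=\mathcal L_{-1}(1-s)$. If $q>1$, let $\mathcal C_s$ be the $H^1$ of the curve of genus $q/2$
$$C_s:\quad Y^2=f(w)=\frac{1-sw^{1-q}}{1-w}.$$
This is the convolution of $\mathcal L_{-1}(1-x)$ with its own direct image under $x\mapsto x^{q-1}$. So geometrically $\mathcal C\cong\mathcal H(\mu_{q-1}\cup\{1\})$, the union being one of multisets.

By Levelt's theorem, the direct image of $\mathcal C$ under $s\mapsto s^m$ is geometrically $\mathcal H(A')$ for a multiset $A'$ of roots of unity of odd order. Twisting by a character of $I$ affects neither assertion of the theorem. So we may assume that
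$$V=\bigoplus_{s^m=t}\mathcal C_s .$$
The group $I$ permutes the summands transitively.

Let $q=1$. For $s\ne s'$ we have $(1-s')/(1-s)=1+u$ with $v(u)=1/m$. A square root $1+u'$ has $v(u')=1/(2m)$, so it does not lie in $L^{\rm tame}$. The characters $\mathcal C_s|_P$ are therefore distinct, which proves the theorem for odd $n$.

From now on $q\ge2$.

### 4.2 An auxiliary polynomial

Put $\delta=1/n=v(s)/q$ and $r=(2-\delta)/(q+1)$, so that $qr<2$. Let $\varphi(x)=(1+x)^q-1$. Since $\varphi(x)\equiv 2x^{q/2}+x^q\pmod 4$, we have
$$v(\varphi(x))=q\,v(x)\ \text{ if }0\le v(x)\le r,\qquad v(\varphi(x))\ge v(x)+(q-1)r\ \text{ if }v(x)\ge r.\tag{1}$$

The polynomial
$$M_s(w)=(w^q-s)^q-4^{q-1}w^{q^2-q+1}(1-w)^{2q-2}$$
reduces to $w^{q^2}$, so it has $q^2$ roots of positive valuation. Let $\xi$ be one of them. If $v(\xi)\ne\delta$, the first term of $M_s(\xi)$ has valuation $q^2\min(v(\xi),\delta)$, which is less than that of the second. Thus $v(\xi)=\delta$.

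With $\theta=1-s/\xi^q$ the equation becomes
$$\theta^q=4^{q-1}\xi^{1-q}(1-\xi)^{2q-2},\qquad v(\theta)=\Big(q-\frac1q\Big)r=\frac{(q-1)(2n-1)}{q^2m}.\tag{2}$$
It follows that $\xi$ has degree $q^2$ over $L^{\rm tame}$. The $q^2$ roots are distinct and form one $P$-orbit.

**Lemma 4.3.** *Let $s'^m=t$, and let $\xi'\neq\xi$ be a root of $M_{s'}$ of positive valuation. If $s'=s$, then $v(\xi'/\xi-1)=r$. If $s'\ne s$, then $\xi'\notin L^{\rm tame}(\xi)$.*

*Proof.* Write $s'=\omega^qs$ with $\omega\in\mu_m$. Let $\theta'=1-s'/\xi'^q$, and put $\xi'=\omega\xi(1+x)$ and $\theta'=\theta(1+y)$. Then $v(x),v(y)\ge0$. From $\theta'-\theta=(s/\xi^q)(1-(1+x)^{-q})$ we get
$$v(y)=v(\varphi(x))-v(\theta).$$
Hence $v(x)\ge v(\theta)/q>0$. Applying (1) to $x$ and then to $y$, we find that $v(\varphi(y))$ is less than, equal to, or greater than $v(x)$ according as $v(x)$ is less than, equal to, or greater than $r$. (If $x=0$, then $y=0$.) On the other hand, (2) gives
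$$1+\varphi(y)=\omega^{1-q}(1+x)^{1-q}\Big(\frac{1-\xi'}{1-\xi}\Big)^{2q-2}.$$

If $\omega=1$, this shows that $v(\varphi(y))=v(x)$, so $v(x)=r$.

If $\omega\ne1$, then $m\ge3$, which gives $v(x)\ge v(\theta)/q>2\delta$. The last factor differs from $1$ by an element of valuation $2\delta$. So $v(\varphi(y))$ is $0$ or $2\delta$, and is less than $v(x)$. It follows that $v(x)<r$ and $v(y)\in\{0,2\delta/q\}$. The denominator of $v(x)=(v(\theta)+v(y))/q$ is then divisible by $q^3$, so $x\notin L^{\rm tame}(\xi)$. ∎

### 4.3 Reduction of the curve

Choose $\kappa\in\bar L$ with $v(\kappa)=r$, and put $w=\xi(1+x)$ and $x=\kappa X$. We work on the disc $v(X)\ge0$ over $\mathbb C_2$, with the Gauss valuation.

For an analytic function $\Phi$ with $v(\Phi)>-1$, write $[\Phi]$ for the class of $1+4\Phi$ modulo squares. The following rules hold.

* $[\Phi]=1$ if $\Phi$ is constant or $v(\Phi)>0$.
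* $[\Phi+\Phi']=[\Phi][\Phi']$, since $v(4\Phi\Phi')>0$.
* $[\Phi^2]=[\Phi]$ if $v(\Phi)>-1/2$, since $1+4(\Phi^2+\Phi)=(1+2\Phi)^2$.

Put $e=\xi/(1-\xi)$. Then $f=1+4\Phi$, where
$$\Phi=\frac e4\cdot\frac{(1+x)^{1-q}}{1-ex}\,\big(\theta+\varphi(x)\big).$$
Using $v(e/4)=-(q+1)r$ and (2), we get, modulo terms of positive valuation,
$$\Phi\equiv\frac e4\Big(\theta+(1+e)\theta x+2x^{q/2}+x^q+(1+e)x^{q+1}\Big).$$
The five terms have valuations $-(2-\delta)/q$, $-r/q$, $(\delta-r)/2$, $-r$ and $0$.

By the rules above we may drop the first term, raise the second to the $q$-th power, and square the third. Equation (2) says that $(e(1+e)\theta/4)^q=e(1+e)/4$. So the three middle terms add up to $e(1+e)x^q/2$, which has positive valuation. Thus $[\Phi]=[bX^{q+1}]$ for a unit $b$.

The part of $C_s$ above the disc therefore reduces to the smooth affine curve
$$z^2+z=\bar bX^{q+1},$$
which has genus $q/2$. So $C_s$ has potentially good reduction, and the special fibre $\bar C$ is the completion of this curve.

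### 4.4 Proof of Theorem 4.2

The Galois group of $L(s)$ acts on $\mathcal C_s$ through automorphisms of $\bar C$. These induce affine maps of the $X$-line, and $P$ acts through a group $Z$ of translations. By Lemma 4.3 the $q^2$ conjugates of $\xi$ lie in the disc and have distinct reductions. So $|Z|=q^2$, and the kernel of $P\to Z$ is the stabilizer of $\xi$.

Let $\tilde Z$ be the group of order $2q^2$ consisting of the automorphisms of $\bar C$ above $Z$. An element above a nontrivial translation has the form $(X,z)\mapsto(X+c,z+Q(X))$ with $\deg Q=q/2$. Its only fixed point is at infinity, and the uniformizer $X^{q/2}/z$ shows that this point has multiplicity $2$. By the Lefschetz formula its trace on $H^1$ is $0$.

The remaining two elements act as $\pm1$. So the character of $\tilde Z$ on $H^1$ has norm $1$, and $\mathcal C_s|_P$ is irreducible.

The subgroup of $P$ acting by scalars on $\mathcal C_s$ is the stabilizer of $\xi$. By Lemma 4.3 these subgroups are distinct for distinct $s$. This proves part 1.

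Suppose $\chi$ contradicts part 2. It is nontrivial on $P$, and twisting by it permutes the $m$ classes $\mathcal C_s|_P$. As $m$ is odd, it fixes one of them. Then $\chi|_P$ is a nontrivial character of the corresponding $Z$, invariant under the Galois group of $L(s)$.

An element $\sigma$ of that group acts on $Z$ as multiplication by the reduction $c$ of $\sigma(\xi\kappa)/\xi\kappa$. We have
$$\frac{v(\xi\kappa)}{v(s)}=\frac{2m+1}{q+1},$$
which is $3/5$ for $n=4$ and $7/3$ for $n=6$. So $c\ne1$ for some $\sigma$. Then $(c-1)Z=Z$, and $Z$ has no nontrivial invariant character. ∎

## 5 Determination of the images of the first family

### 5.1 The $2$-adic image

Put $\varpi=1+i$ and $\mathcal O=\mathbb Z_2[i]$.

**Proposition 5.1.** *The projective image of $\rho_\varpi$ is Zariski dense in $\mathrm{PGL}_n$.*

*Proof.* **An integral model.** Let $V_0=\mathcal O^{n-1}$, with basis $v_0,Nv_0,\dots,N^{n-2}v_0$, where $N$ is nilpotent. Let $V_1=\mathcal Ov_1$ with $Nv_1=0$, and put $v=v_0+v_1$. On $V_0\oplus V_1$ take
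$$g_0=(1+2N)\oplus i,\qquad g_1=1+2\,v\otimes\phi .$$
We choose the linear form $\phi=\phi'g_0^{-1}$ so that $g_1g_0$ has eigenvalues $-A$. This means that
$$1-2\phi'\big((u-g_0)^{-1}v\big)=\Big(\frac{u+1}{u-1}\Big)^{n-1}\frac{u+i}{u-i}.$$
The residue of the right side at $u=i$ is twice a unit. For $u=1+2x$, the right side is $(1+1/x)^{n-1}$ times a unit of $\mathcal O[[x]]$. So $\phi$ is integral, and $\phi(v_1)$ and $\phi(N^{n-2}v_0)$ are units.

By Levelt's theorem this is the geometric monodromy of $\mathcal H(A)$. Since $g_0\equiv1\pmod\varpi$ and $g_1\equiv1\pmod{\varpi^2}$, its commutator subgroup is trivial modulo $\varpi^3$.

**The Galois action modulo $\varpi^3$.** Use the standard tangential base point at $0$. An element $\sigma\in G_K$ acts there by a matrix $S$ satisfying
$$Sg_0S^{-1}=g_0^{c},\qquad Sg_1S^{-1}=h^{-1}g_1^{c}h.$$
Here $c\equiv1\pmod4$ is the cyclotomic character of $\sigma$, and $h$ lies in the closed commutator subgroup ([Ih]).

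Scale $S$ so that $Sv=h^{-1}v$. It preserves the decomposition into $V_0$ and $V_1$ after tensoring with $\mathbb Q$, and
$$SNS^{-1}=\tfrac12\big((1+2N)^c-1\big)\equiv N\pmod4.$$
Hence $S\equiv1\pmod{\varpi^3}$. So, up to a scalar,
$$\rho_\varpi(\sigma)\equiv g_0^ag_1^b\pmod{\varpi^3},$$
where $\sigma$ multiplies $\sqrt t$ by $(-1)^a$ and $\sqrt{1-t}$ by $(-1)^b$.

The numbers $i$ and $1-i$ are independent modulo squares in $K$. So the group $\Gamma$ generated by the image and the scalars contains elements
$$h_1\equiv(1+2N)\oplus(\pm i),\qquad h_2\equiv g_1\pmod{\varpi^3}.$$
(For $h_2$, multiply by $h_1^2$ if necessary.) Apply Hensel's lemma to $(h_1-1)/\varpi$. After conjugating by a matrix congruent to $1$ modulo $\varpi^2$, which preserves both congruences, we may assume that $h_1$ is block diagonal. Write $h_1|_{V_0}=1+2N'$, so that $N'\equiv N\pmod\varpi$.

**The Lie algebra.** The algebra spanned by $\Gamma$ contains the projector onto $V_1$, and integral lifts of $N$ and $v\otimes\phi$ modulo $\varpi$. These generate the full matrix algebra modulo $\varpi$. So $\Gamma$ is absolutely irreducible.

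Let $\mathfrak g$ be the Lie algebra of its Zariski closure. It contains the integral matrices $\Lambda=\frac18\log h_1^4$ and $\Lambda'=\frac12(h_2\Lambda h_2^{-1}-\Lambda)$. Modulo $\varpi$ we have
$$\Lambda\equiv N+N^2,\qquad\Lambda'v_1\equiv\phi(v_1)(N+N^2)v_0.$$
Modulo elements of valuation greater than $v(2)$, the eigenvalues of $\operatorname{Ad}h_1$ are $\mp i$ on $\operatorname{Hom}(V_1,V_0)$, $\pm i$ on $\operatorname{Hom}(V_0,V_1)$, and $1$ on the diagonal blocks. So the component of $\Lambda'$ in $\operatorname{Hom}(V_1,V_0)$ lies in $\mathfrak g$, and so do its products with the powers of $N'$.

Thus $\mathfrak g$ contains a space of dimension $n-2$ whose nonzero elements are rank one nilpotent maps with kernel $V_0$. By Clifford's theorem the representation of $\mathfrak g$ is a sum of irreducible constituents of equal dimension. These maps are all supported on one constituent, which has dimension at least $n-1>n/2$. So $\mathfrak g$ is irreducible.

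An irreducible Lie algebra containing a rank one nilpotent has derived algebra $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$ ([K1, Theorem 1.4]). In $\mathfrak{sp}_n$ a rank one element is determined up to a scalar by its kernel. This excludes $\mathfrak{sp}_n$ for $n\ge4$, and $n=3$ is odd. ∎

### 5.2 The residual images

We follow the scheme of [D-V2]. By purity, $\rho_\lambda$ occurs in the $H^{n-1}$ of a fixed smooth projective variety, namely a compactification of an abelian cover of $X_t$. This has two consequences.

* There is an integer $M_0$, independent of $\lambda\nmid2$, such that $M_0$-th powers of inertia elements at $2$ act unipotently ([Be, Proposition 6.3.2]).
* For large $\ell$, tame inertia above $\ell$ acts on the composition factors of $\bar\rho_\lambda$ through products of fundamental characters, with exponents of absolute value at most $n-1$ ([F-M]).

**Reducible case.** Let $\psi$ be the determinant of a subrepresentation of dimension $j$, with $0<j<n$. By class field theory, $\psi(\mathrm{Frob}_\pi)^{4M_0}\equiv(\pi^a\bar\pi^b)^4\pmod\lambda$ for all Gaussian primes $\pi\nmid2\ell$. The pair $(a,b)$ lies in a finite set independent of $\lambda$.

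Suppose the same $(j,a,b)$ occurs for infinitely many $\lambda$. Then $(\pi^a\bar\pi^b)^4$ is an eigenvalue of $\bigwedge^j\rho_\varpi(\mathrm{Frob}_\pi)^{4M_0}$ for every odd $\pi$. These numbers are the Frobenius values of a $2$-adic character. By Chebotarev's theorem, $\bigwedge^j\rho_\varpi(\sigma)^{4M_0}$ then has the eigenvalue $1$ for every $\sigma$ in the commutator subgroup of $G_K$. This is impossible, since the image of that subgroup is dense in $\mathrm{SL}_n$.

**Imprimitive case.** For $\ell>n$, an element permuting the blocks nontrivially has two eigenvalues whose ratio is a nontrivial root of unity of order at most $n$. For large $\ell$, the bound on the exponents excludes this for a generator of tame inertia above $\ell$. So the field cut out by the permutation action is unramified outside $2$. Its degree is at most $n!$, so there are finitely many possibilities for it.

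For each of these fields, Proposition 5.1 gives a Frobenius element which is nontrivial on it and has no eigenvalue ratio that is a root of unity of order at most $n$. This property persists modulo almost every $\lambda$. So the imprimitive case occurs only finitely often.

**Remaining case.** Choose a Frobenius element whose eigenvalues, in any order, are killed by no member of the set $\mathcal X$ of Proposition 3.1. The same is then true modulo almost every $\lambda$.

We have proved:

**Theorem 5.2.** *The image of $\bar\rho_\lambda$ is large for almost every $\lambda$.*

## 6 Determination of the images of the second family

**Theorem 6.1.** *Let $n\ge4$ and $\ell\nmid462$. The image of $\bar\sigma_\lambda$ is large, unless perhaps $n=3(\ell^e+1)$ with $e\ge1$. In that case the image of $\bar\sigma'_\lambda$ is large.*

For given $n$, the proviso concerns at most one prime, and none unless $6\mid n$.

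*Proof.* Let $\Gamma$ be the image in question. It is irreducible by Theorem 4.2. By Lemma 4.1 it contains conjugates of $g_0$ and $g_1$, which we denote by the same letters.

**Imprimitive case.** Suppose $\Gamma$ permutes blocks of dimension $d<n$. On a cycle of $c$ blocks, the characteristic polynomial of $g_0$ is a polynomial in the $c$-th power of the variable. The set $\{1,\zeta,\zeta^2,\zeta^4\}$ contains no coset of a nontrivial group of roots of unity. So $c$ is a power of $\ell$, and it divides the multiplicity of every eigenvalue on the cycle.

Since $g_0$ has a single Jordan block for the eigenvalue $1$, that Jordan block lies in one cycle. Let $c$ be the length of this cycle.

For $\bar\sigma'_\lambda$ the Jordan block has size $n-6=3(\ell^e-1)$, which is prime to $\ell$. So $c=1$ and $d\ge n-6>n/2$, a contradiction.

For $\bar\sigma_\lambda$ the Jordan block has size $n-3$.

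* If $c>1$, the cycle contains none of the simple eigenvalues. So $n-3=cd$ and $d\mid3$, and $n$ is even. The value $d=3$ is excluded by hypothesis.
* If $c=1$, then $n-3\le d$. So $(n,d)$ is $(4,1)$, $(4,2)$ or $(6,3)$.

In these cases $n$ is even and $g_1$ is a transvection. A monomial group contains no transvection, so $d\ne1$. In the cases $(4,2)$ and $(6,3)$ there are two blocks, and inertia at $2$ must interchange them. This contradicts part 2 of Theorem 4.2. So $\Gamma$ is primitive.

**Orthogonal and symplectic case.** If $\Gamma$ preserved a form up to scalars, the set $\{1,\zeta,\zeta^2,\zeta^4\}$ would be $\nu$ times its inverse, for some $\nu\in\mu_7$. Taking products gives $\nu^4=1$, so $\nu=1$. But the set is not stable under inversion.

**Conclusion.** For $n$ even, $g_1$ is a transvection. For $n=5$, $g_0^7$ is a transvection. For odd $n\ge7$, $g_1$ is a reflection. Proposition 3.2 applies in every case. ∎

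## 7 Galois groups over $\mathbb Q$

### 7.1 Descent and unitariness

Put $D=1$ for the first family and $D=7$ for the second. Let $\epsilon$ be the quadratic character of $\mathbb Q(\sqrt{-D})$, and put $\varepsilon=\epsilon(\ell)$. In each case $A^c=A^{\epsilon(c)}$ as multisets, for all $c\in\hat{\mathbb Z}^\times$.

Let $U$ be the affine $z$-line over $\mathbb Q$ with the roots of $z^2+D$ removed. Over $K$ we identify it with $T$ by
$$t=\frac{z+\sqrt{-D}}{z-\sqrt{-D}}.$$
Our two values of $t$ correspond to the rational points $z=1$ and $z=-5/3$. The involution $\iota:z\mapsto-z$ sends $t$ to $1/t$.

Let $\Pi^{\rm g}\subset\Pi\subset\Pi'$ be the fundamental groups of $U_{\bar{\mathbb Q}}$, of $U$, and of the stack $[U/\iota]$. Then $\Pi'/\Pi^{\rm g}=G_{\mathbb Q}\times\langle\iota\rangle$.

Let $\tau:\Pi^{\rm g}\to\mathrm{GL}(n,k)$ be the residual monodromy of $\mathcal H(A)\otimes\mathcal L_{-1}(1-t)$. Its local monodromy has eigenvalues $A$ at $t=0$, has eigenvalues $A^{-1}$ at $t=\infty$, and is $-g_1$ at $t=1$. By Levelt's theorem these data determine $\tau$.

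An element of $\Pi$ with cyclotomic character $c$ raises inertia generators to the power $c$. It interchanges the first two cusps exactly when $\epsilon(c)=-1$. So conjugation by $\Pi$ preserves the class of $\tau$, while conjugation by $\Pi'-\Pi$ replaces it by its dual. By Schur's lemma the projectivization of $\tau$ extends to a continuous homomorphism
$$R:\Pi'\to\operatorname{Aut}(\mathrm{PGL}_n),$$
which is inner on $\Pi$ and outer elsewhere. Over $K$, again by Schur's lemma, $R$ is the projective residual representation of $\mathcal H(A)$.

Raising matrix entries to the $\ell$-th power turns $\tau$ into itself if $\varepsilon=1$, and into its dual if $\varepsilon=-1$. So the image of $\tau$ is fixed by a Frobenius endomorphism $F$ with $\mathrm{PGL}_n^F\cong\mathrm{PGL}^\varepsilon(n,\ell)$. Schur's lemma shows that $F$ commutes with $R(\Pi')$. Hence
$$R(\Pi)\subseteq\mathrm{PGL}^\varepsilon(n,\ell).$$

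Let $G$ be the image of $G_{\mathbb Q}$ under the specialization of $R$ at our rational point. The field $K$ ramifies only at $2$, respectively $7$. So the corresponding extension of $\mathbb Q$ is unramified outside $2\ell$, respectively $462\ell$.

Suppose that Theorem 5.2 or 6.1 applies. Then $G$ contains an irreducible simple group $\mathrm{PSL}^\pm(n,\ell^f)$. This group lies in $\mathrm{PSL}^\varepsilon(n,\ell)$ and contains one of its Sylow $\ell$-subgroups. By Tits's lemma, a proper subgroup containing a Sylow $\ell$-subgroup lies in a proper parabolic subgroup. Therefore $G\supseteq\mathrm{PSL}^\varepsilon(n,\ell)$.

### 7.2 The determinant

It remains to compute the homomorphism
$$\eta:\Pi\to\mathrm{PGL}^\varepsilon(n,\ell)/\mathrm{PSL}^\varepsilon(n,\ell)\cong\mu_n(k)/\mu_n(k)^{\ell-\varepsilon}.$$
It sends $\sigma$ to the class of $h^{-1}F(h)$, where $h\in\mathrm{SL}(n,k)$ lifts $R(\sigma)$.

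The group $\eta(\Pi^{\rm g})$ is killed by $4$ for the first family, and is trivial for the second. The involution $\iota$ centralizes $G_{\mathbb Q}$ and inverts the target of $\eta$. So $\eta(\sigma)^2\in\eta(\Pi^{\rm g})$ for all $\sigma$. Thus $\eta$ has $2$-power order, and it is trivial for odd $n$. This proves Theorem A, and Theorem B for odd $n$.

Now take the second family with $n$ even. Then $\eta$ is a character of $G_{\mathbb Q}$, and we compute it on a decomposition group at the cusp $z=\infty$, which is fixed by $\iota$.

Let $y$ be the image of a generator of inertia at this cusp in $\Pi'$. It is outer, and $y^2$ is the image of a transvection $u$. So $y^\ell$ is an outer involution fixing $u$. Orthogonal groups in odd characteristic contain no transvections, so the fixed group of $y^\ell$ is $\mathrm{PGSp}_n$.

Let $\sigma\in\Pi$ lie in the decomposition group, with cyclotomic character $c$. Then $R(\sigma)$ commutes with $y^\ell$ and with $F$, so it lies in $\mathrm{PGSp}(n,\ell)$. It conjugates $u$ to $u^c$. So it lies in $\mathrm{PSp}(n,\ell)$ exactly when $c$ is a square modulo $\ell$.

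Choosing the lift $h$ in $\mathrm{Sp}(n,k)$, we find that $\eta(\sigma)$ is the class of $\left(\frac c\ell\right)$. Finally, $-1\in\mu_n(k)^{\ell-\varepsilon}$ exactly when $v_2(n)>v_2(\ell-\varepsilon)$. This proves Theorem B. ∎

**Corollary 7.1.** *Let $n\ge5$ be odd. The following simple groups are Galois groups over $\mathbb Q$.*

1. *For almost every $\ell$, with no ramification outside $2\ell$: $\mathrm{PSL}(n,\ell)$ if $\ell\equiv1\pmod4$, and $\mathrm{PSU}(n,\ell)$ if $\ell\equiv3\pmod4$.*
2. *For every $\ell>11$, with no ramification outside $462\ell$: $\mathrm{PSL}(n,\ell)$ if $\ell\equiv1,2,4\pmod7$, and $\mathrm{PSU}(n,\ell)$ if $\ell\equiv3,5,6\pmod7$.*

## References

[A-D] Anni, S., Dokchitser, V., Constructing hyperelliptic curves with surjective Galois representations, Trans. Amer. Math. Soc. **373** (2020), 1477–1500.

[BS-S] Bary-Soroker, L., Schlank, T., Sieves and the minimal ramification problem, J. Inst. Math. Jussieu **19** (2020).

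[Be] Berthelot, P., Altérations de variétés algébriques, Séminaire Bourbaki, exp. 815, Astérisque **241** (1997), 273–311.

[B-H] Beukers, F., Heckman, G., Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. **95** (1989), 325–354.

[D-V1] Dieulefait, L., Vila, N., On the images of modular and geometric three-dimensional Galois representations, Amer. J. Math. **126** (2004), 335–361.

[D-V2] Dieulefait, L., Vila, N., Geometric families of 4-dimensional Galois representations with generically large images, arXiv preprint (2004).

[F-M] Fontaine, J.-M., Messing, W., $p$-adic periods and $p$-adic étale cohomology, Contemp. Math. **67** (1987), 179–207.

[G-T] van Geemen, B., Top, J., A non-selfdual automorphic representation of $\mathrm{GL}_3$ and a Galois representation, Invent. Math. **117** (1994), 391–401.

[H-L] Hui, C. Y., Larsen, M., Type A images of Galois representations and maximality, Math. Z. **284** (2016).

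[Ih] Ihara, Y., Braids, Galois groups, and some arithmetic functions, Proc. ICM Kyoto 1990, 99–120.

[K1] Katz, N., *Exponential sums and differential equations*, Ann. of Math. Studies 124, 1990.

[K2] Katz, N., Another look at the Dwork family, in *Algebra, arithmetic, and geometry*, vol. II, Progr. Math. 270, 2009.

[K-L-S] Khare, C., Larsen, M., Savin, G., Functoriality and the inverse Galois problem, Compos. Math. **144** (2008), 541–564.

[L-P] Larsen, M., Pink, R., Finite subgroups of algebraic groups, J. Amer. Math. Soc. **24** (2011), 1105–1158.

[L-M] Lehr, C., Matignon, M., Wild monodromy and automorphisms of curves, Duke Math. J. **135** (2006), 569–586.

[M-M] Malle, G., Matzat, B. H., *Inverse Galois Theory*, Springer-Verlag, 1999.

[N] Nesterov, S., Simple Lie groups of type $A_n$ as Galois groups over $\mathbb Q$, arXiv:2604.27402.

[Vi] Vidal, I., Théorie de Brauer et conducteur de Swan, J. Algebraic Geom. **13** (2004), 349–391.

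[V] Völklein, H., Braid group action via $\mathrm{GL}_n(q)$ and $\mathrm U_n(q)$ and Galois realizations, Israel J. Math. **82** (1993), 405–427.

[W] Wagner, A., Determination of the finite primitive reflection groups over an arbitrary field of characteristic not 2, I–III, Geom. Dedicata **9** (1980) and **10** (1981).

[Z-S1] Zalesskii, A. E., Serezhkin, V. N., Linear groups generated by transvections, Math. USSR Izv. **10** (1976), 25–46.

[Z-S2] Zalesskii, A. E., Serezhkin, V. N., Finite linear groups generated by reflections, Math. USSR Izv. **17** (1981), 477–503.

[Zh] Zheng, W., Sur l'indépendance de $l$ en cohomologie $l$-adique sur les corps locaux, Ann. Sci. Éc. Norm. Supér. **42** (2009), 291–334.
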